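# Large global solutions of the incompressible Navier–Stokes–Korteweg equations at large capillarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional inhomogeneous incompressible Navier–Stokes–Korteweg equations in a linearly stratified slab, with capillarity coefficient $\kappa^2$. We prove that strong solutions are global for ill-prepared data of size up to $c\kappa^{1/8}$, with either no-slip or Navier slip walls. As $\kappa\to\infty$, solutions with bounded data converge on the whole time axis to a layered two-dimensional Navier–Stokes flow at the rate $\kappa^{-1/3}$. This rate is sharp. The mechanism is phase mixing of capillary waves. Dispersion is not used, and the slip case also covers periodic slabs.

## 1. Introduction

Consider
$$\rho_t+u\cdot\nabla\rho=0,\qquad \rho(u_t+u\cdot\nabla u)+\nabla P=\mu\Delta u+\kappa^2\rho\nabla\Delta\rho,\qquad \operatorname{div}u=0$$
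in $\Omega=\Sigma\times(0,1)$, with $\mu>0$. We write $x=(y,z)$, $\nabla_h=\nabla_y$, $u=(u_h,w)$ and $D_t=\partial_t+u\cdot\nabla$.

The rest state is $\bar\rho=\rho_*+z$ with $\rho_*>0$. Every positive nonconstant affine profile, in a slab of any height, reduces to this one by scaling and reflection. Put $\varepsilon=1/\kappa$ and $\rho=\bar\rho+\varepsilon\sigma$, so that the energy of the perturbation is $\frac12\int(\rho|u|^2+|\nabla\sigma|^2)$. The system becomes
$$D_t\sigma+\kappa w=0,\qquad \rho D_tu+\nabla p=\mu\Delta u-\Delta\sigma\,(\kappa e_3+\nabla\sigma),\qquad \operatorname{div}u=0. \tag{1.1}$$
We treat two settings.

- **(D) No slip.** $\Sigma=\mathbb R^2$, and $u=0$, $\sigma=\partial_3\sigma=0$ on $\partial\Omega$.
- **(N) Navier slip.** $\Sigma$ is $\mathbb R^2$ or a flat torus, and $w=0$, $\partial_3u_h=0$, $\sigma=\partial_3^2\sigma=0$ on $\partial\Omega$.

The conditions on $\sigma$ are those that $w$ satisfies. They are imposed only at $t=0$, and the flow propagates them.

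Data $(\sigma^0,u^0)\in H^3\times H^2$ are *admissible* if they satisfy these conditions and $\operatorname{div}u^0=0$. A *strong solution* has $\inf\rho>0$ and, on compact time intervals,
$$\sigma\in CH^3,\qquad u\in CH^2\cap L^2H^3,\qquad u_t\in CL^2\cap L^2H^1 .$$

### Previous results

For the local and perturbative theory see [4, 5]. Jiang, Zhang and Zhang [2] proved small-data stability of stratified states in a periodic slab with slip walls, allowing gravity and more general profiles. With no-slip walls, Li and Zhang [3] proved linear stability. Lin and Zhang [6] treated small data for a constant-density analogue in $\mathbb R^3$.

To our knowledge, the only result on the limit $\kappa\to\infty$ in (1.1) is that of Jiang, Li and Wang [1]. They assume slip walls and small, well-prepared data:
$$\|\sigma^0\|_{H^3}+\|u^0\|_{H^2}+\kappa\|w^0\|_{H^1}+\kappa\|\nabla\nabla_h\sigma^0\|_{L^2}\le c .$$
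Their convergence is by compactness, on bounded time intervals and without a rate. They ask whether the no-slip case can be treated. (As printed, their data space also requires $\partial_3\sigma^0=-\kappa$ on the walls. No $H^3$ function on the infinite slab satisfies this, and we do not impose it.)

A large parameter is known to give large global solutions in related models: the compressible Korteweg system [7], stratified Boussinesq flow [8, 9], and non-resistive MHD (see [10] and its references). In those works the background density in the inertial term is constant. Here it is not, and Theorem 3 shows that uniform Sobolev bounds fail.

### New results

Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the $L^2$ norm and inner product. Set
$$\|f\|_{H^1_h}=\|f\|+\|\nabla_hf\|,\qquad |f|_\kappa=\|f\|_{H^1_h}+\varepsilon\|f\|_{H^2},\qquad M=|(u^0,\nabla\sigma^0)|_\kappa .$$
All three theorems hold in both settings (D) and (N).

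**Theorem 1 (large global solutions).** *There are $c,C>0$, depending only on $\mu,\rho_*,\Sigma$, with the following property. If $\kappa\ge1$ and the data are admissible with $M\le c\kappa^{1/8}$, then (1.1) has a unique global strong solution, and*
$$\sup_{t\ge0}|(u,\nabla\sigma)|_\kappa^2+\int_0^\infty\big(|\nabla u|_\kappa^2+\|\nabla_h\sigma\|_{H^2}^2\big)\,dt\le CM^2 .$$

Thus every admissible datum gives a global solution once $\kappa\ge C(1+\|u^0\|_{H^2}+\|\sigma^0\|_{H^3})^8$. Rescaling time multiplies $\mu$ and $\kappa$ by the same factor, so the theorem also gives small global solutions for each $\kappa>0$.

Let $\mathbb P$ be the Leray projector in the variable $y$. The limit system is
$$\bar\rho\,\big(U_t+\mathbb P(U\cdot\nabla_hU)\big)=\mu\Delta U,\qquad \operatorname{div}_hU=0,\qquad U(0)=\mathbb Pu_h^0, \tag{1.2}$$
with $U=0$ on the walls in case (D) and $\partial_3U=0$ in case (N). It is globally well posed (Section 7).

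**Theorem 2 (the limit).** *Under the hypotheses of Theorem 1, let $M\le M_0$. With time norms over $(0,\infty)$ and $C=C(M_0,\mu,\rho_*,\Sigma)$,*
$$\|\mathbb Pu_h-U\|_{L^\infty L^2}+\|\nabla(\mathbb Pu_h-U)\|_{L^2L^2}+\|\nabla_h(u_h-U)\|_{L^2L^2}+\|(w,\nabla_h\sigma)\|_{L^2H^1}\le C\kappa^{-1/3}.$$
*Moreover, $\|w(t)\|_{H^1}\le C(\kappa^{-1/3}t^{-1/2}+\kappa^{-1/16})$ for all $t>0$.*

**Theorem 3 (sharpness).** *There are smooth admissible data, independent of $\kappa$ and with $u^0=0$, and a constant $c>0$, such that for all large $\kappa$*
$$\|w\|_{L^2H^1}\ge c\kappa^{-1/3},\qquad \sup_t\|(u,\nabla\sigma)\|_{H^1}\ge c\kappa^{1/3}.$$

We do not claim that the exponent $1/8$ is optimal. The periodic no-slip problem is not covered.

### Method

The linearized inviscid equation is $\operatorname{div}(\bar\rho\nabla w_{tt})=\kappa^2\Delta_h\Delta w$. Heuristically, a wave with horizontal frequency $\xi$ oscillates at the height-dependent rate $\kappa|\xi|\bar\rho(z)^{-1/2}$. Its vertical frequency grows like $\kappa t$, so viscosity destroys it by time $\kappa^{-2/3}$. Heyvaerts and Priest [11] described this mechanism for Alfvén waves.

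We capture it with an estimate for a degenerate ODE, treating viscosity as a source term in the spirit of hypoelliptic estimates [12]. This makes the waves small in $L^2$ in time. Every cubic term in the tangential energy estimate then turns out to contain a wave factor.

As in [2], dissipation of $\nabla_h\sigma$ comes from the curl of the momentum equation. In [1], the transport equation is used to remove the term $\int\partial_3w\,(\partial_3^3\sigma)^2$. We carry out that idea exactly, using a Schwarzian derivative. No-slip walls require, in addition, a harmonic correction of $\Delta\sigma$.

## 2. Preliminaries

From now on $\kappa\ge1$. Unless stated otherwise, constants in $\lesssim$ depend only on $\mu,\rho_*,\Sigma$. Standard interpolation, Sobolev and trace inequalities give
$$\|f\|_{H^1}\lesssim\kappa^{1/2}|f|_\kappa,\qquad \|f\|_{L^\infty}+\|\nabla f\|_{L^3}\lesssim\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}\lesssim\kappa^{3/4}|f|_\kappa, \tag{2.1}$$
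$$\|f\|_{L^\infty_zL^4_y}\lesssim\|f\|_{H^1},\qquad \|g\|^2_{L^2_zL^4_y}\lesssim\|g\|\|g\|_{H^1_h},\qquad \|fg\|\lesssim\|f\|_{H^1}\|g\|_{H^1_h}, \tag{2.2}$$
$$\|\partial^\beta f\,\partial^\gamma g\|\lesssim\|f\|_{L^\infty}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{L^\infty}\qquad(|\beta|+|\gamma|\le2). \tag{2.3}$$
We also have
$$\|fg\|\lesssim\min\{\|f\|_{H^1},\,\kappa^{1/48}|f|_\kappa\}\;\|g\|^{1/2}\|g\|_{H^1}^{1/2}. \tag{2.4}$$
The first bound uses $L^6\times L^3$. The second uses $L^2_zL^\infty_y\times L^\infty_zL^2_y$ and $\|f\|_{L^2_zH_y^{1+s}}\lesssim\|f\|_{H^1_h}^{1-s}\|f\|_{H^2}^s$ with $s=1/48$.

If $\Sigma=\mathbb R^2$, the planar inequalities $\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|\nabla_hf\|_{L^2}$ and $\|f\|_{L^\infty}^2\lesssim\|f\|_{L^4}\|\nabla_hf\|_{L^4}$ give
$$\|f\|^2_{L^2_zL^4_y}\lesssim\|f\|\|\nabla_hf\|,\qquad \|f\|_{L^4}^2\lesssim\|f\|\|\nabla_hf\|_{H^1},\qquad \|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|\nabla_hf\|_{H^1}. \tag{2.5}$$

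We use two classical elliptic estimates, for $j=0,1$. First, $\|\phi\|_{H^{j+2}}\lesssim\|\Delta\phi\|_{H^j}$ for $\phi\in H^1_0$. Second, a divergence-free $H^1$ weak solution of $-\mu\Delta u+\nabla P=g$, with either boundary condition, satisfies
$$\|\nabla u\|_{H^{j+1}}\lesssim\|g\|_{H^j}+\|\nabla u\|. \tag{2.6}$$
This follows by summing the local Stokes estimates [13] over unit cells. In case (N), one first subtracts a constant horizontal vector in each cell.

**Lemma 2.1.** *For fixed $\kappa$, admissible data with $\inf\rho^0>0$ generate a unique local strong solution. Its lifespan is bounded below in terms of $\kappa$, $\inf\rho^0$ and $\|\sigma^0\|_{H^3}+\|u^0\|_{H^2}$.*

*Proof.* Let $\mathcal V$ be the space of divergence-free $H^1$ fields with $v=0$ (case D) or $v_3=0$ (case N) on the walls. Let $\mathcal K$ consist of the divergence-free $v$ on $[0,T]$ that satisfy the velocity boundary conditions, $v(0)=u^0$, and
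$$\|v\|_{L^\infty H^2\cap L^2H^3}+\|v_t\|_{L^\infty L^2\cap L^2H^1}\le R .$$
Below, $C_*$ depends on the quantities in the statement, and $C_R$ also on $R$.

Given $v\in\mathcal K$, solve $\sigma_t+v\cdot\nabla\sigma=-\kappa v_3$. If $RT^{1/2}\le1$, then $\|\sigma\|_{CH^3}\le C_*$ and $\|\sigma_t\|_{L^\infty H^2}\le C_R$. The density is transported, so it keeps its bounds. Along trajectories in the walls, $\sigma$ is constant. Differentiating in $z$ shows that $\partial_3\sigma$ (case D) or $\partial_3^2\sigma$ (case N) solves a homogeneous linear ODE along them. So the wall conditions persist.

The force $g=-\rho v\cdot\nabla v-\Delta\sigma(\kappa e_3+\nabla\sigma)$ satisfies $\|g\|_{L^\infty H^1}+\|g_t\|_{L^\infty(H^1)'}\le C_R$, where $\rho v\cdot\nabla v_t$ is integrated by parts. Hence $\|g(t)-g(0)\|\le C_RT^{1/2}$.

Solve $\rho u_t+\nabla p-\mu\Delta u=g$ by Galerkin's method in $\mathcal V$, with $u^0$ in every approximating space. Then $\|u_t(0)\|\le C_*$ and
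$$\tfrac12\tfrac d{dt}\|\sqrt\rho\,u_t\|^2+\mu\|\nabla u_t\|^2=\langle g_t,u_t\rangle-\tfrac12(\rho_tu_t,u_t).$$
With (2.6), this gives $u\in\mathcal K$ if $R$ is large and then $T$ is small.

For the difference of two inputs, $\|\delta\sigma\|_{L^\infty H^1}\le C_RT^{1/2}\|\delta v\|_{L^2H^1}$ and
$$\|\delta g-\delta\rho\,u_t\|_{\mathcal V'}\le C_R(\|\delta\sigma\|_{H^1}+\|\delta v\|).$$
Here we used that $(\kappa e_3+\nabla\sigma)\cdot\phi\in H^1_0$ for $\phi\in\mathcal V$. So for small $T$, the map $v\mapsto u$ is a contraction in $L^\infty L^2\cap L^2H^1$, a norm for which $\mathcal K$ is complete. The same estimate gives uniqueness. Finally, $u\in CH^2$ by interpolation, and $u_t\in CL^2$ by the equation. ∎

## 3. A critical-layer estimate

In this section functions are complex-valued on $(0,1)$. For $k>0$ put $\langle k\rangle=1+k$ and
$$\mathfrak a_V(w,\phi)=\int_0^1V(w'\bar\phi'+k^2w\bar\phi),\qquad \|\phi\|_1^2=\mathfrak a_1(\phi,\phi),\qquad \|\phi\|_2^2=\|\phi''\|^2+2k^2\|\phi'\|^2+k^4\|\phi\|^2 .$$
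For $w\in H^2\cap H^1_0$ we have $\langle k\rangle\|w\|_1\lesssim\|w\|_2$ and $\|w'\|_{L^\infty}^2\lesssim\|w\|_1\|w\|_2$.

A solution of $e''=k^2e$ minimizes $\|\cdot\|_1$ among functions with the same boundary values. Comparison with a piecewise linear function gives
$$\|e\|_1\lesssim\langle k\rangle^{1/2}\big(|e(0)|+|e(1)|\big). \tag{3.1}$$

**Lemma 3.1.** *Let $V$ be real and affine with $\max_{[0,1]}|V|=1$. Suppose that $w\in H^2\cap H^1_0$ and*
$$|\mathfrak a_V(w,\phi)|\le g_1\|\phi\|_1+g_2\|\phi\|_2\qquad\text{for all }\phi\in C_c^\infty(0,1).$$
*Then, for every $\delta>0$ and with an absolute constant,*
$$\|w\|_1\lesssim\Gamma:=\delta\|w\|_2+\delta^{-1}g_1+\delta^{-2}g_2 .$$

*Proof.* Let $\Lambda\ge1$ be an absolute constant, chosen below. We may assume $\Lambda\delta\langle k\rangle\le1/2$, since otherwise $\|w\|_1\lesssim\Lambda\delta\|w\|_2$.

Fix $0\le\varphi\in C_c^\infty(0,1)$ with integral one, and define the inward mollifier
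$$Jf(z)=\int_0^1f\big((1-\delta)z+\delta s\big)\varphi(s)\,ds .$$
It is bounded on $L^2$, and
$$(Jf)'=(1-\delta)Jf',\qquad \|Jf-f\|\lesssim\delta\|f'\|,\qquad \|[V,J]f\|\lesssim\delta\|f\|.$$
Its adjoint maps $L^2$ into $C_c^\infty(0,1)$, with $\|J^*\phi\|_j\lesssim\delta^{-j}\|\phi\|$ for $j=1,2$. For $\phi\in H^1_0$ we have $(1-\delta)(J^*\phi)'=J^*\phi'$, and so $\|J^*\phi\|_j\lesssim\delta^{1-j}\|\phi\|_1$.

Let $e$ solve $e''=k^2e$ with the boundary values of $Jw$, and put $v=Jw-e\in H^2\cap H^1_0$. These boundary values are at most $\delta\|w'\|_{L^\infty}$ in modulus. By (3.1),
$$\|e\|_1\lesssim\delta\langle k\rangle^{1/2}\|w'\|_{L^\infty}\lesssim\delta\|w\|_2,\qquad \|v-w\|_1\lesssim\delta\|w\|_2,\qquad \|v\|_2\lesssim\|w\|_2. \tag{3.2}$$
It therefore suffices to bound $\|v\|_1$.

*Case 1: $\min|V|>\Lambda\delta$.* We may take $V>0$. The properties of $J$ give
$$|\mathfrak a_V(Jw,v)|\le|\mathfrak a_V(w,J^*v)|+C\delta\|w\|_1\|v\|_1\lesssim\delta(\Gamma+\|w\|_1)\|v\|_1 .$$
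Next, $\mathfrak a_V(e,v)=-V'\int e'\bar v$, and
$$|V'|\|v\|^2=\Big|\int V(|v|^2)'\Big|\le\min\big\{k^{-1}\mathfrak a_V(v,v),\ 2\,\mathfrak a_V(v,v)^{1/2}\|v\|\big\}.$$
Since $|V'|\le2$, this yields $\langle k\rangle|V'|^2\|v\|^2\lesssim\mathfrak a_V(v,v)$. Hence $|\mathfrak a_V(e,v)|\lesssim\delta\|w'\|_{L^\infty}\mathfrak a_V(v,v)^{1/2}$. Altogether,
$$\Lambda\delta\|v\|_1^2\le\mathfrak a_V(v,v)\lesssim\delta(\Gamma+\|w\|_1)\|v\|_1+\delta^2\|w\|_1\|w\|_2\lesssim\delta(\|v\|_1+\Gamma)^2 .$$
The constants do not depend on $\Lambda$. Fixing $\Lambda$ large gives $\|v\|_1\lesssim\Gamma$.

*Case 2: $\min|V|\le\Lambda\delta$.* After a change of sign, $V'\ge1/2$, $V(0)\le\Lambda\delta$ and $V(1)\ge-\Lambda\delta$. Let $Lv=(Vv')'-k^2Vv$. Integration by parts gives the Rellich identity
$$V'\|v\|_1^2=2\operatorname{Re}\int Lv\,\bar v'-V(1)|v'(1)|^2+V(0)|v'(0)|^2 .$$
Hence $\|v\|_1\lesssim\|Lv\|+\Lambda\delta\|v\|_2$. Now $Lv=JLw+[L,J]w-V'e'$. The last two terms have norm $\lesssim\delta\|w\|_2$. Since $(JLw,\phi)=-\mathfrak a_V(w,J^*\phi)$, the first has norm $\lesssim\delta^{-1}g_1+\delta^{-2}g_2$. ∎

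## 4. Damping of the waves

### Setting for the a priori estimate

Take a strong solution on $[0,T]$. In Sections 4–6, time norms are over this interval. Write $\dot f=\varepsilon f_t$, and define
$$E=\sum_{Z\in\{\mathrm{Id},\partial_1,\partial_2,\varepsilon\partial_t\}}\Big(\|(Zu,\nabla Z\sigma)\|_{L^\infty L^2}+\|\nabla Zu\|_{L^2L^2}\Big),$$
$$X=E+\varepsilon\|(u,\nabla\sigma)\|_{L^\infty H^2}+\varepsilon\|\nabla u\|_{L^2H^2}+\|\nabla_h\sigma\|_{L^2H^2}.$$
We assume that
$$\eta:=\kappa^{-1/8}X\le\eta_0 \tag{4.1}$$
for a small constant $\eta_0$, and we shall prove $X\lesssim M$. Put $\delta_0=((1+X)/\kappa)^{1/3}$. Then
$$\kappa^{-1/3}\le\delta_0\lesssim\kappa^{-7/24},\qquad \kappa^{1/48}\delta_0^{1/2}X\lesssim\eta. \tag{4.2}$$

Let $A=(u,\sigma,\nabla\sigma)$ and $B=(w,\nabla_h\sigma)$. Then $B$ vanishes on the walls. Also $|\nabla B|\lesssim|\nabla_hA|$, because $\partial_3w=-\operatorname{div}_hu_h$. By (2.1) and (2.4),
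$$\begin{gathered}\sup_t|A|_\kappa+\big\||\nabla u|_\kappa\big\|_{L^2_t}+\|\nabla_hA\|_{L^2H^1}+\|B\|_{L^2H^2}\lesssim X,\\ \|A\|_{L^\infty L^\infty}+\|\nabla A\|_{L^\infty L^3}+\|\nabla u\|_{L^2L^\infty}\lesssim\kappa\eta,\\ \varepsilon\big\||A||\nabla A|\big\|\lesssim\kappa^{-1/8}|A|_\kappa^2\lesssim\eta X.\end{gathered} \tag{4.3}$$
In particular $\|\rho-\bar\rho\|_{W^{1,\infty}}\lesssim\eta$, so $\rho$ and $\partial_3\rho$ are comparable to $1$.

Define $\mathcal R\phi=(\nabla_h\partial_3\phi,-\Delta_h\phi)$. This field is divergence-free, and
$$\|\mathcal R\phi\|=\|\nabla\nabla_h\phi\|,\qquad (\bar\rho v,\mathcal R\phi)=(\bar\rho\nabla v_3,\nabla\phi)\quad\text{if }\operatorname{div}v=0. \tag{4.4}$$
With suitable pressures, the momentum equation takes the two forms
$$\partial_t(\rho u)+\operatorname{div}\Pi+\nabla p_1=\mu\Delta u-\kappa\Delta\sigma\,e_3,\qquad \Pi=\rho u\otimes u+\nabla\sigma\otimes\nabla\sigma, \tag{4.5}$$
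$$\rho u_t+f+\nabla p_2=\mu\Delta u+\kappa\mathcal R\sigma,\qquad f=\rho u\cdot\nabla u+\Delta\sigma\nabla\sigma-\tfrac12\nabla(\partial_3\sigma)^2. \tag{4.6}$$
Note that
$$f=\rho(u_h\cdot\nabla_hu+w\partial_3u)+\Delta\sigma\,(\nabla_h\sigma,0)-\partial_3\sigma\,\mathcal R\sigma .$$
So, up to factors of $\rho$, $f$ is a sum of products $A\nabla_hA$ and $B\nabla A$. Likewise $F:=u\cdot\nabla\sigma$ is a sum of products $AB$.

Let a hat denote the Fourier transform in $y$, and let $k=|\xi|$. Put $m=\sigma u$ and $Q=(\Pi,F,m)$. By (2.2) and (4.3), $\|\nabla_hQ\|_{L^2L^2}\lesssim X^2$. On $\mathbb R^2$, (2.5) also gives $\|Q\|_{L^2L^2}\lesssim X^2$. So for either choice of $\Sigma$,
$$\|\mathbf 1_{\xi\ne0}\langle k\rangle\hat Q\|_{L^2_{t,\xi,z}}\lesssim X^2. \tag{4.7}$$

### The damping estimates

**Lemma 4.1.** $\|(1+|\nabla_h|^{-1/2})\nabla w\|_{L^2L^2}\lesssim\delta_0X$.

*Proof.* On the torus the zero mode of $w$ vanishes, so fix $\xi\neq0$. For $\phi\in C_c^\infty(0,1)$, interpret $\nabla$ as $(i\xi,\partial_z)$. Then $\|\mathcal R\phi\|=k\|\phi\|_1$ and $\|\nabla\mathcal R\phi\|=k\|\phi\|_2$. Test (4.5) with $\mathcal R\phi$ and the transport equation with $-\Delta\phi$. With (4.4), this gives
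$$\begin{aligned}\tfrac d{dt}(\widehat{\rho u},\mathcal R\phi)-\kappa k^2\mathfrak a_1(\hat\sigma,\phi)&=(\hat\Pi-\mu\widehat{\nabla u},\nabla\mathcal R\phi),\\ \tfrac d{dt}\mathfrak a_1(\hat\sigma,\phi)+\kappa\,\mathfrak a_1(\hat w,\phi)&=(\hat F,\Delta\phi),\\ (\widehat{\rho u},\mathcal R\phi)&=\mathfrak a_{\bar\rho}(\hat w,\phi)+\varepsilon(\hat m,\mathcal R\phi).\end{aligned} \tag{4.8}$$

Let $\chi(t)$ be the positive part of $\min\{1,\,t/\delta_0^2,\,(T-t)/\delta_0^2\}$. Then $\|\chi'\|_{L^2}\lesssim\delta_0^{-1}$ and $\|1-\chi\|_{L^2(0,T)}\lesssim\delta_0$. Multiply (4.8) by $\chi$, and let a tilde denote the Fourier transform in $(t,y)$, with time frequency $\tau$. Adding $i\tau$ times the first equation to $\kappa k^2$ times the second eliminates $\widetilde{\chi\sigma}$:
$$\begin{aligned}\mathfrak a_{\kappa^2k^2-\tau^2\bar\rho}(\widetilde{\chi w},\phi)={}&i\tau(\widetilde{\chi'\rho u},\mathcal R\phi)+\kappa k^2\mathfrak a_1(\widetilde{\chi'\sigma},\phi)+\varepsilon\tau^2(\widetilde{\chi m},\mathcal R\phi)\\&+i\tau(\widetilde{\chi\Pi}-\mu\widetilde{\chi\nabla u},\nabla\mathcal R\phi)+\kappa k^2(\widetilde{\chi F},\Delta\phi).\end{aligned}$$
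Divide by $N=\max_z|\kappa^2k^2-\tau^2\bar\rho|$, which is comparable to $\tau^2+\kappa^2k^2$. We have $(|\tau|k+\kappa k^2)/N\lesssim\varepsilon$ and $k\|\phi\|_1\le\|\phi\|_2$. So Lemma 3.1 applies with
$$g_1=C\varepsilon\|(\widetilde{\chi'\rho u},\widetilde{\chi'\nabla\sigma})\|,\qquad g_2=C\varepsilon\|(\widetilde{\chi\nabla u},\widetilde{\chi Q})\|.$$
Incompressibility gives $\|\widetilde{\chi w}\|_2\lesssim k\|\widetilde{\chi\nabla u}\|$. Choose $\delta=\delta_0k^{-1/2}$ and recall that $\varepsilon=\delta_0^3/(1+X)$. We obtain
$$\|\widetilde{\chi w}\|_1\lesssim\delta_0k^{1/2}\|\widetilde{\chi\nabla u}\|+\delta_0^2k^{1/2}\|(\widetilde{\chi'\rho u},\widetilde{\chi'\nabla\sigma})\|+\frac{\delta_0k}{1+X}\|(\widetilde{\chi\nabla u},\widetilde{\chi Q})\|.$$
Multiply by $1+k^{-1/2}$. All resulting weights on the right are $\lesssim\langle k\rangle$. Plancherel's theorem, (4.3) and (4.7) then give the claim for $\chi w$. For $(1-\chi)w$, use $\|\hat w\|_1\le k\|\hat u\|$ and $\|u\|_{L^\infty H^1_h}\lesssim X$. ∎

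Set $W=\|B\|_{L^2H^1}$ and $W_1=\|\nabla w\|_{L^2L^2}$.

**Lemma 4.2.** *We have*
$$W+\|\dot u\|_{L^2L^2}+\|\dot\sigma\|_{L^2H^1}\lesssim W_1+\kappa^{-1/2}(EX)^{1/2}+\varepsilon X^2\lesssim\delta_0X, \tag{4.9}$$
$$\|B\|_{L^2L^\infty}\lesssim\eta,\qquad \|\dot\sigma\|_{L^2H^2}\lesssim X,\qquad \varepsilon\|\rho u_t+f\|_{L^2H^1}\lesssim(EX)^{1/2}+\eta X. \tag{4.10}$$

*Proof.* We have $\dot\sigma=-w-\varepsilon F$, and (4.3) gives $\varepsilon\|F\|_{H^1}\lesssim\eta\|B\|_{H^1}$. So $\|\dot\sigma\|_{L^2H^1}\lesssim W$.

Put $e=\varepsilon(\mu\Delta u-f)$. Use interpolation for $\Delta u$, (2.2) for $A\nabla_hA$, and $L^6\times L^3$ for $B\nabla A$. This gives
$$\|e\|_{L^2L^2}\lesssim\kappa^{-1/2}(EX)^{1/2}+\varepsilon X^2+\eta W .$$
Testing (4.6) with $u_t$ yields $\|\dot u\|_{L^2L^2}\lesssim W+\|e\|_{L^2L^2}$. Testing it with $\varepsilon\mathcal R\sigma$ and using (4.4) yields
$$\|\mathcal R\sigma\|_{L^2L^2}^2=\varepsilon\big[(\bar\rho\nabla w,\nabla\sigma)\big]_0^T-\int_0^T(\bar\rho\nabla w,\nabla\dot\sigma)+\int_0^T(\varepsilon\sigma\dot u-e,\mathcal R\sigma).$$
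Hence $W^2\lesssim W_1^2+\varepsilon E^2+(W_1+\eta W+\|e\|_{L^2L^2})W$. For small $\eta_0$ this proves the first inequality of (4.9). The second follows from Lemma 4.1.

By (2.1) and (4.2), $\|B\|_{L^2L^\infty}\lesssim(WX)^{1/2}\lesssim\eta$. Then (2.3) and (4.3) give $\varepsilon\|F\|_{L^2H^2}\lesssim\eta X$, which proves the bound on $\dot\sigma$. Next,
$$\|f\|_{H^1}\lesssim(\|A\|_{L^\infty}+\|\nabla A\|_{L^3})\|\nabla_hA\|_{H^1}+\|B\|_{L^\infty}\|A\|_{H^2},$$
so $\varepsilon\|f\|_{L^2H^1}\lesssim\eta X$. Finally $W_1\le E$, so (4.9) gives $\|\dot u\|_{L^2H^1}\lesssim(EX)^{1/2}+\eta X$. ∎

## 5. The tangential estimate

**Lemma 5.1.** $E^2\lesssim M^2+\eta X^2$.

*Proof.* At each time, the transport equation, (4.6) and (4.3) give
$$\|(\dot u,\nabla\dot\sigma)\|\lesssim|A|_\kappa+\kappa^{-1/8}|A|_\kappa^2. \tag{5.1}$$
So all initial values occurring in $E$ are $\lesssim M$. The case $Z=\mathrm{Id}$ is the energy identity.

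For $Z\in\{\partial_1,\partial_2,\varepsilon\partial_t\}$, put $s=Z\sigma$ and $v=Zu$. Then
$$D_ts+v\cdot(\kappa e_3+\nabla\sigma)=0,$$
$$\rho D_tv+\nabla Zp-\mu\Delta v+\Delta s\,(\kappa e_3+\nabla\sigma)=-\Delta\sigma\nabla s-\rho v\cdot\nabla u-\varepsilon sD_tu .$$
Testing with $-\Delta s$ and $v$ gives
$$\tfrac12\tfrac d{dt}\big(\|\sqrt\rho\,v\|^2+\|\nabla s\|^2\big)+\mu\|\nabla v\|^2=I_1+I_2+I_3+I_4, \tag{5.2}$$
where
$$I_1=(\Delta s,u\cdot\nabla s),\quad I_2=-(\Delta\sigma,v\cdot\nabla s),\quad I_3=-(\rho v\cdot\nabla u,v),\quad I_4=-\varepsilon(sD_tu,v).$$
For $Z=\varepsilon\partial_t$ this is justified by mollification in time, since $v\in L^2\mathcal V$, $(\rho v)_t\in L^2\mathcal V'$ and $\rho$ is Lipschitz.

Call a function *damped* if its $L^2L^2$ norm is $\lesssim\delta_0X$ and its $L^2H^1$ norm is $\lesssim X$. By Lemma 4.2, the functions $s,\nabla s,v_3,\nabla w,\dot u$ are damped. Also $\|v\|_{L^2H^1}\lesssim X$.

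Call a triple $(f_1,f_2,f_3)$ *good* if $f_3$ is damped and $\min\{\|f_1\|_{H^1},|f_1|_\kappa\}\,\|f_2\|$ has $L^2_t$ norm $\lesssim X^2$. By (2.4) and (4.2), a good triple satisfies
$$\int_0^T\!\!\int|f_1||f_2||f_3|\lesssim\kappa^{1/48}\delta_0^{1/2}X^3\lesssim\eta X^2 .$$
We bound each $I_j$ by good triples. No wall terms appear, because $u\cdot\nabla s=v\cdot\nabla s=0$ on the walls. Repeated indices are summed.

First, $I_1=-\int\partial_iu_j\,\partial_is\,\partial_js$, and $(\nabla u,\nabla s,\nabla s)$ is good.

Second, $I_2=\int\partial_i\sigma\,\partial_iv_j\,\partial_js+\int\partial_i\sigma\,v_j\,\partial_i\partial_js$. In the last integral, integrate $\partial_j$ by parts when $j=1,2$. The resulting terms are bounded by the good triples
$$(\nabla\sigma,\nabla v,\nabla s),\qquad(\nabla\sigma,\nabla^2s,v_3),\qquad(v,\nabla\nabla_h\sigma,\nabla s).$$

Third, for $Z=\varepsilon\partial_t$ the term $I_3$ is bounded by the good triple $(\nabla u,\dot u,\dot u)$. For $Z=\partial_1,\partial_2$ we add the two identities. The integrand is then $-\rho\sum_{l\le2}\partial_lu_j\,\partial_ju_i\,\partial_lu_i$. Terms with $i=3$ or $j=3$ contain $\nabla_hw$. With the $2\times2$ matrix $G=(\partial_ju_i)_{i,j\le2}$, the Cayley–Hamilton theorem shows that the remaining terms of the sum add up to
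$$G^2:G=(\operatorname{tr}G)(|G|^2-\det G),\qquad\text{where }\operatorname{tr}G=-\partial_3w. \tag{5.3}$$
So the whole sum is bounded by the good triple $(\nabla u,\nabla_hu,\nabla w)$.

Fourth, $\varepsilon\|u\|_{L^\infty}\lesssim1$, so $I_4$ is bounded by the good triples $(v,\dot u,s)$ and $(\nabla u,v,s)$.

Integrating (5.2) in time finishes the proof. ∎

## 6. Normal derivatives and proof of Theorem 1

**Lemma 6.1.** $\varepsilon^2\|\sigma\|_{L^\infty H^3}^2+\|\nabla_h\sigma\|_{L^2H^2}^2\lesssim M^2+E^{1/2}X^{3/2}+\eta X^2$.

*Proof.* **Step 1: the harmonic correction.** For $\phi\in H^1$, let $H\phi\in H^1$ be the harmonic function with the same trace. By (3.1),
$$\|\widehat{H\phi}\|_1\lesssim\langle k\rangle^{1/2}\|\hat\phi\|^{1/2}\|\hat\phi\|_{H^1(0,1)}^{1/2}. \tag{6.1}$$
Put $q=\Delta\sigma$, $\ell=Hq$ and $r=q-\ell\in H^1_0$. Then $\|\nabla q\|^2=\|\nabla r\|^2+\|\nabla\ell\|^2$.

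In case (N), $\ell=0$. In case (D), $\sigma\in H^2_0$, so $\hat q$ is orthogonal to $\hat\ell$ in $L^2(0,1)$ for almost every $\xi$. In both cases it follows that
$$(\nabla_hq,\nabla_hr)=\|\nabla_hq\|^2,\qquad \|q\|_{H^1_h}\lesssim\|\nabla r\|. \tag{6.2}$$
By (6.1), $\|\nabla\ell\|^2\lesssim\|\nabla r\|\|q\|_{H^1}$. Hence $\|\sigma\|_{H^3}\lesssim\|q\|_{H^1}\lesssim\|\nabla r\|$.

In case (D) we also need the evolution of $\ell$. We have
$$D_tq=-\kappa\Delta w-\Delta u\cdot\nabla\sigma-2\partial_iu_j\,\partial_i\partial_j\sigma .$$
The last two terms lie in $L^2H^1$. Their traces vanish, because $\nabla\sigma$, $\nabla_h\partial_3\sigma$, $\nabla_hu$ and $\partial_3w$ vanish on the walls. The flow of $u$ is bi-Lipschitz and fixes the walls pointwise. Integrating along it and taking traces gives
$$\ell_t=-\kappa H\Delta w .$$
Thus, in both settings,
$$\tfrac12\tfrac d{dt}\|\nabla\ell\|^2=-\kappa(\nabla\Delta w,\nabla\ell). \tag{6.3}$$

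**Step 2: the Schwarzian derivative.** In this step write $\sigma_j=\partial_3^j\sigma$, $w_j=\partial_3^jw$, $a=1+\varepsilon\sigma_1$ and $R_j=-[\partial_3^j,u_h\cdot\nabla_h]\sigma$. Then
$$\begin{aligned}D_t\sigma_1&=-\kappa aw_1+R_1,\\ D_t\sigma_2&=-\kappa aw_2-2w_1\sigma_2+R_2,\\ D_t\sigma_3&=-\kappa aw_3-3w_2\sigma_2-3w_1\sigma_3+R_3 .\end{aligned}$$
Define
$$S=a^{-3}\sigma_3-\tfrac32\varepsilon a^{-4}\sigma_2^2 .$$
This is $\kappa a^{-2}$ times the Schwarzian derivative of $z\mapsto\rho$. Direct substitution gives
$$D_tS=-\kappa a^{-2}w_3+R,\qquad R=a^{-3}R_3-3\varepsilon a^{-4}(\sigma_3R_1+\sigma_2R_2)+6\varepsilon^2a^{-5}\sigma_2^2R_1. \tag{6.4}$$
By (2.3), (4.3) and (4.10),
$$\|R_j\|_{L^1H^{3-j}}\lesssim\|\nabla u\|_{L^2L^\infty}\|B\|_{L^2H^2}+\|\nabla u\|_{L^2H^2}\|B\|_{L^2L^\infty}\lesssim\kappa\eta X,$$
and $\|R_1\|_{L^1L^\infty}\lesssim\kappa\eta^2$. Also $\varepsilon\|\sigma_2\|_{L^3}\lesssim\eta$ and $\varepsilon\|\sigma_2\|_{H^1}\lesssim X$. Therefore $\|R\|_{L^1L^2}\lesssim\kappa\eta X$.

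Next, $\kappa(a^{-2}S-\sigma_3)=\partial_3\Phi+\Psi$, where
$$\Phi=\kappa(a^{-5}-1)\sigma_2,\qquad \Psi=\tfrac72a^{-6}\sigma_2^2 .$$
The function $\Phi$ vanishes on the walls in both settings. Since $w_3=-\operatorname{div}_h\partial_3^2u_h$,
$$\kappa(w_3,a^{-2}S-\sigma_3)=-(\partial_3^3u_h,\nabla_h\Phi)+(\partial_3^2u_h,\nabla_h\Psi). \tag{6.5}$$
Pointwise,
$$|\nabla_h\Phi|\lesssim|\sigma_1||\nabla_h\sigma_2|+|\sigma_2||\nabla_h\sigma_1|,\qquad |\nabla_h\Psi|\lesssim|\sigma_2||\nabla_h\sigma_2|+\varepsilon\sigma_2^2|\nabla_h\sigma_1|.$$
By (4.3), $\|\nabla_h\Phi\|+\|\nabla_h\Psi\|_{L^{6/5}}\lesssim\kappa\eta\|\nabla_h\sigma\|_{H^2}$. So (6.5) has $L^1_t$ norm $\lesssim\kappa^2\eta X^2$.

Every other third derivative $\partial^\alpha\sigma$ contains a horizontal derivative, so $\|\partial^\alpha\sigma\|_{L^2L^2}\le X$. It satisfies
$$D_t\partial^\alpha\sigma+\kappa\partial^\alpha w=-[\partial^\alpha,u\cdot\nabla]\sigma .$$
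By (2.3) and (4.3), the right side has $L^2L^2$ norm $\lesssim\kappa^2\eta X$.

**Step 3: the energy.** If $\phi,\psi\in H^3$ satisfy the wall conditions imposed on $\sigma$, integration by parts gives $(\nabla^3\phi,\nabla^3\psi)=(\nabla\Delta\phi,\nabla\Delta\psi)$. This applies to $\sigma$ and $w$. Set
$$\mathcal G=\|\nabla^3\sigma\|^2-\|\sigma_3\|^2+\|S\|^2-\|\nabla\ell\|^2=\|\nabla r\|^2+\|S\|^2-\|\sigma_3\|^2 .$$
Since $\|S-\sigma_3\|\lesssim\eta\|\sigma\|_{H^3}$, Step 1 shows that $\mathcal G$ is comparable to $\|\sigma\|_{H^3}^2$.

The $L^2$ energy identities for the transport equations of Step 2 hold because $u\in L^1W^{1,\infty}$. Together with (6.3), they give
$$\tfrac12\mathcal G'+\kappa(\nabla\Delta w,\nabla r)=\mathrm{Err},\qquad \|\mathrm{Err}\|_{L^1_t}\lesssim\kappa^2\eta X^2 .$$

Put $g=\rho u_t+f$ and $\omega=\partial_3g_h-\nabla_hg_3$. Apply the operator $v\mapsto\Delta_hv_3-\partial_3\operatorname{div}_hv_h$ to (4.6). This gives $-\operatorname{div}_h\omega=\mu\Delta^2w-\kappa\Delta_hq$ in $H^{-1}$. Pair this with $r$ and use (6.2) to obtain
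$$\tfrac12\mu\varepsilon^2\mathcal G'+\|\nabla_hq\|^2=\varepsilon(\omega,\nabla_hq)-\varepsilon(\omega,\nabla_h\ell)+\mu\varepsilon^2\,\mathrm{Err}. \tag{6.6}$$
By (4.10), the first term on the right has $L^1_t$ norm $\lesssim E^{1/2}X^{3/2}+\eta X^2$. Since $\|\nabla_h\sigma\|_{H^2}\lesssim\|\nabla_hq\|$, the lemma follows in case (N).

**Step 4: the no-slip term.** In case (D), the functions $g$, $\rho u$, $\Pi$ and $\pi=\frac12(|\nabla\sigma|^2+|\partial_3\sigma|^2)$ vanish on the walls. Moreover,
$$g=\partial_t(\rho u)+\operatorname{div}\Pi-\nabla\pi,\qquad \operatorname{div}(\rho u)=-\dot\sigma .$$
We integrate by parts at each horizontal frequency, where $\hat\ell$ is smooth in $z$. Since $\Delta\ell=0$,
$$(\omega,\nabla_h\ell)=-(g,\nabla\partial_3\ell)=-(\partial_t\dot\sigma,\partial_3\ell)+(\Pi,\nabla^2\partial_3\ell).$$
The last pairing is understood in Fourier variables. Using $\ell_t=-\kappa H\Delta w$, we get
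$$\varepsilon\int_0^t(\omega,\nabla_h\ell)=-\varepsilon\big[(\dot\sigma,\partial_3\ell)\big]_0^t-\int_0^t(\dot\sigma,\partial_3H\Delta w)+\varepsilon\int_0^t(\Pi,\nabla^2\partial_3\ell). \tag{6.7}$$
The first term is $\lesssim EX$.

For the second term, note that $\Delta w=-\operatorname{div}_h\partial_3u_h$ on the walls. So (6.1) gives
$$|(\dot\sigma,\partial_3H\Delta w)|\lesssim\|\dot\sigma\|_{H^1_h}\|\nabla\nabla_hu\|^{1/2}\|\nabla u\|_{H^1}^{1/2}.$$
By (4.9) and (4.2), its time integral is $\lesssim\delta_0\kappa^{1/4}E^{1/2}X^{3/2}\lesssim E^{1/2}X^{3/2}$.

For the third term, harmonicity gives $|\widehat{\nabla^2\partial_3\ell}|\lesssim k^2|\widehat{\nabla\ell}|$. So by (6.1),
$$|(\Pi,\nabla^2\partial_3\ell)|\lesssim\|\nabla_h\Pi\|_{H^1_h}\|\nabla_hq\|^{1/2}\|q\|_{H^1}^{1/2}.$$
The inequality $\|\nabla_hA\|_{L^4}^2\lesssim\|A\|_{L^\infty}\|\nabla_h^2A\|$ yields $\|\nabla_h\Pi\|_{H^1_h}\lesssim\|A\|_{L^\infty}\|\nabla_hA\|_{H^1}$. Since $\Sigma=\mathbb R^2$, (2.5) and (2.1) give $\|A\|_{L^4L^\infty}\lesssim\kappa^{1/4}X$. By Hölder's inequality in time, with exponents $4,2,4$, the third term of (6.7) is at most
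$$C\varepsilon\cdot\kappa^{1/4}X\cdot X\cdot\kappa^{1/2}X=C\kappa^{-1/4}X^3\lesssim\eta X^2 .$$
Integrating (6.6) completes the proof. ∎

**Proof of Theorem 1.** Apply (2.6) to (4.6). With (4.3) and (4.10), this gives
$$\varepsilon\|u\|_{L^\infty H^2}\lesssim E+\eta X,\qquad \varepsilon\|\nabla u\|_{L^2H^2}\lesssim\|\nabla_h\sigma\|_{L^2H^2}+(EX)^{1/2}+\eta X .$$
Together with Lemma 6.1, these bounds yield $X^2\lesssim M^2+E^{1/2}X^{3/2}+\eta X^2$. Young's inequality and Lemma 5.1 then give $X^2\lesssim M^2+\eta X^2$. So for small $\eta_0$, assumption (4.1) implies $X\le C_0M$, with $C_0$ independent of $T$ and $\kappa$.

Now let $M\le c\kappa^{1/8}$ with $c$ small. By (2.1), $\rho^0\ge\rho_*/2$, so Lemma 2.1 applies. The function $T\mapsto X(T)$ is continuous. By (5.1), $X(0)\le C_0M$ after enlarging $C_0$. If $c\le\eta_0/(2C_0)$, continuity gives $X(T)\le C_0M$ throughout the lifespan. Since $\inf\rho$ is conserved, Lemma 2.1 shows that the solution is global. ∎

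## 7. Proof of Theorem 2

In this section constants may depend on $M_0$. By Theorem 1, $X\lesssim1$, $\delta_0\lesssim\kappa^{-1/3}$ and $\eta\lesssim\kappa^{-1/8}$, uniformly in $T$.

**The limit system.** Test (1.2) with $U$ and with $-\Delta_hU$. The cubic terms vanish, the second by (5.3). Hence
$$\|U\|_{L^\infty H^1_h}+\|\nabla U\|_{L^2H^1_h}\lesssim1. \tag{7.1}$$
These identities survive truncation of the horizontal frequencies. By (2.2), the nonlinearity is bounded in $L^2L^2$. Local compactness therefore gives a global weak solution $U\in CL^2$ satisfying (7.1).

By (2.2) and (2.5),
$$|(\bar\rho\,e\cdot\nabla_hU,e)|\lesssim\|\nabla_hU\|_{H^1}\|e\|\|e\|_{H^1_h}, \tag{7.2}$$
and on $\mathbb R^2$ the last factor can be replaced by $\|\nabla_he\|$. Gronwall's lemma gives uniqueness.

**The wave part.** Write $u_h=v+n$ with $v=\mathbb Pu_h$. Then $k|\hat n|=|\partial_3\hat w|$. Lemmas 4.1 and 4.2 and the embedding $\dot H^{1/2}(\Sigma)\subset L^4(\Sigma)$ give
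$$\|n\|_{L^2_tL^2_zL^4_y}+\|\nabla_hn\|_{L^2L^2}+\|B\|_{L^2H^1}+\|\dot u\|_{L^2L^2}\lesssim\kappa^{-1/3}. \tag{7.3}$$
On the torus, the embedding applies because $n$ has zero horizontal mean.

**The vortical part.** Applying $\mathbb P$ to the horizontal momentum equation gives
$$\bar\rho\big(v_t+\mathbb P(v\cdot\nabla_hv)\big)-\mu\Delta v=-\mathbb P(G_1+G_2+G_3),$$
where
$$G_1=\bar\rho(n\cdot\nabla_hu_h+w\partial_3u_h),\qquad G_2=\Delta\sigma\nabla_h\sigma,\qquad G_3=\bar\rho\,v\cdot\nabla_hn+\sigma\dot u_h+\varepsilon\sigma\,u\cdot\nabla u_h .$$
Let $e=v-U-b(t)$, where $b=0$ on $\mathbb R^2$ and $b=\int\bar\rho(v-U)\big/\int\bar\rho$ on the torus. On the torus, $\int\rho u_h$ and $\int\bar\rho U$ are conserved, so $|b|\lesssim\varepsilon$. There we also have $\|e\|_{H^1}\lesssim\|\nabla e\|$. In all cases $e(0)=0$ and
$$\tfrac12\tfrac d{dt}\|\sqrt{\bar\rho}\,e\|^2+\mu\|\nabla e\|^2=-(\bar\rho(e+b)\cdot\nabla_hU,e)-(G_1+G_2+G_3,e).$$
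Let $Y(t)=\|e\|_{L^\infty(0,t;L^2)}+\|\nabla e\|_{L^2(0,t;L^2)}$. The term containing $b$ has time integral $\lesssim\varepsilon Y$. We claim that each $G_j$ contributes $\lesssim\kappa^{-1/3}Y$.

For $G_1$, (2.2) and (7.3) give $\|G_1\|_{L^1L^2}\lesssim\kappa^{-1/3}$.

For $G_2$, integrate by parts and use $\operatorname{div}_he=0$. By (2.2),
$$|(G_2,e)|\le\big\||\nabla_h\sigma||\nabla\sigma|\big\|\,\|\nabla e\|\lesssim\|B\|_{H^1}\|\nabla e\|.$$

Each term of $G_3$ is a product $f_1f_2$ with $\|f_1\|_{L^2L^2}\lesssim\kappa^{-1/3}$ and $f_2\in\{v,\sigma,u\}$. For the last term this uses $\|\sigma\|_{L^\infty}\lesssim\|\nabla\sigma\|_{H^1}\lesssim\kappa^{1/2}$. It remains to show that $\|f_2e\|_{L^2L^2}\lesssim Y$. On the torus this follows from (2.2). On $\mathbb R^2$, let $\underline e$ be the vertical mean of $e$. Then (2.2) and (2.5) give
$$\|f_2(e-\underline e)\|\lesssim\|f_2\|_{H^1_h}\|\nabla e\|,\qquad \|f_2\underline e\|^2\lesssim\|f_2\|\|\nabla_hf_2\|\|e\|\|\nabla_he\|,$$
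which proves the claim.

With (7.2) and Young's inequality, we arrive at
$$Y(t)^2\lesssim\kappa^{-2/3}+\int_0^t\|\nabla_hU\|_{H^1}^2\,Y^2\,dt' .$$
By (7.1) and Gronwall's lemma, $Y(\infty)\lesssim\kappa^{-1/3}$. Together with (7.3), this proves the first estimate of Theorem 2.

**The pointwise bound.** Let $\mathcal E=\|\sqrt\rho\,\dot u\|^2+\|\nabla\dot\sigma\|^2$. The proof of Lemma 5.1 gives $\mathcal E(t)\le\mathcal E(t')+C\kappa^{-1/8}$ for $t'\le t$. By (4.9), $\int_0^\infty\mathcal E\lesssim\kappa^{-2/3}$. Averaging over $t'\in(0,t)$ gives $\mathcal E(t)\lesssim\kappa^{-2/3}t^{-1}+\kappa^{-1/8}$. Finally, $\|\nabla w\|\le\|\nabla\dot\sigma\|+C\kappa^{-1/8}$ by (4.3). ∎

## 8. Proof of Theorem 3

Fix a nonzero real $\zeta\in C_c^\infty(0,1)$. Fix a nonzero real $\psi\in L^2(\Sigma)$ whose Fourier transform is supported in a compact set $\mathcal A$ that does not contain $0$. Constants may now depend on $\zeta$ and $\psi$. Put
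$$\gamma(z)=\bar\rho(z)^{-1/2},\qquad \phi(\lambda,z)=\lambda^{-1}\zeta(z)e^{i\lambda\gamma(z)}\qquad(\lambda\ge1).$$
Then $\phi'=(i\gamma'\zeta+\zeta'/\lambda)e^{i\lambda\gamma}$ and $(\bar\rho\,\partial_\lambda^2+1)e^{i\lambda\gamma}=0$. Hence, for $\xi\in\mathcal A$ and $j\le2$,
$$\lambda\|\partial_\lambda^j\phi\|+\|\partial_\lambda^j\phi\|_1+\lambda^{-1}\|\partial_\lambda^j\phi\|_2\lesssim1,\qquad \|\bar\rho\phi_{\lambda\lambda}+\phi\|+\|\bar\rho\phi'_{\lambda\lambda}+\phi'\|\lesssim\lambda^{-2}. \tag{8.1}$$
Take
$$u^0=0,\qquad \sigma^0=\psi(y)\operatorname{Re}\phi(N,z),$$
where $N\ge1$ will be fixed independently of $\kappa$. For large $\kappa$, Theorem 1 applies and $X\le C_N$. The energy identity gives $\|u(t)\|\le C$, with $C$ independent of $N$.

Evaluate $\phi$ at $\lambda=N+\kappa kt$, and define
$$\mathcal I(t,\xi)=k\,\mathfrak a_1(\hat\sigma,\phi)-(\widehat{\rho u},\mathcal R\phi_\lambda).$$
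When we differentiate using (4.8), the two terms $\kappa k^2\mathfrak a_1(\hat\sigma,\phi_\lambda)$ cancel. What remains is
$$\begin{aligned}\partial_t\mathcal I={}&-\kappa k\big[\mathfrak a_1(\hat w,\phi)+\mathfrak a_{\bar\rho}(\hat w,\phi_{\lambda\lambda})\big]\\&-k(\hat m,\mathcal R\phi_{\lambda\lambda})+k(\hat F,\Delta\phi)-(\hat\Pi-\mu\widehat{\nabla u},\nabla\mathcal R\phi_\lambda).\end{aligned}$$
By (8.1), $|\partial_t\mathcal I|\lesssim\kappa\lambda^{-2}\|\hat u\|+\lambda\|(\widehat{\nabla u},\hat Q)\|$. With (4.7), this gives
$$\|\mathcal I(t)-\mathcal I(0)\|_{L^2(\mathcal A)}\le\frac CN+C_N(N+\kappa t)\,t^{1/2}.$$

On the other hand, $|\mathcal I(0,\xi)|\ge k|\hat\psi|\,\|\operatorname{Re}\phi(N,\cdot)\|_1^2$. By the Riemann–Lebesgue lemma, the last factor tends to $\frac12\|\gamma'\zeta\|^2>0$ as $N\to\infty$. Fix $N$ large, and then $c_0>0$ small. For all large $\kappa$,
$$\|\mathcal I(t)\|_{L^2(\mathcal A)}\ge c>0\qquad\text{for }0\le t\le c_0\kappa^{-2/3}. \tag{8.2}$$

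By (4.8) and (8.1), $|\mathcal I|\lesssim\|\hat\sigma\|_1+\|\hat w\|_1+\varepsilon\|\hat m\|$. So (8.2) and (4.7) imply $W\gtrsim\kappa^{-1/3}$ for large $\kappa$. By (4.9), $W\lesssim W_1+\kappa^{-1/2}$. Therefore $W_1\gtrsim\kappa^{-1/3}$, which is the first claim.

Finally, integration by parts in $z$ and (8.1) give
$$|\mathcal I|\lesssim\lambda^{-1}\big(\|\widehat{\Delta\sigma}\|+\|\widehat{\nabla(\rho u)}\|\big).$$
At $t=c_0\kappa^{-2/3}$ we have $\lambda\gtrsim\kappa^{1/3}$. So (8.2) yields $\|(u,\nabla\sigma)(t)\|_{H^1}\gtrsim\kappa^{1/3}$. ∎
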